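\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Uncountably many odometers with zero entropy]
{Smooth dissipative maps of the disk with zero entropy and uncountably many odometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crovisier, Pujals and Tresser proved that the aperiodic chain recurrence
classes of a mildly dissipative map of the disk with zero entropy are
generalized odometers. They asked whether there can be infinitely many of
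them, whether they can fail to be odometers, and whether the return maps to
the renormalization domains have bounded derivatives. We answer the three
questions with $C^\infty$ H\'enon-like maps of constant Jacobian. Every
non-empty compact, metrizable, totally disconnected space occurs as the space
of generalized odometers of such a map. The classes given by isolated points
contain arcs and attract wandering disks, and the derivatives of the return
maps are unbounded along every cascade.
\end{abstract}

\maketitle

\section{Introduction}

The first infinitely renormalizable embeddings of the disk were built by
surgery: a reduced copy of a fixed map is inserted in a periodic disk, and the
operation is repeated. This gave a $C^1$ example to Bowen and Franks
\cite{BF} in 1976, and later a $C^2$ example to Franks and Young \cite{FY}. We
call these the {\bf BFY} models. Surgery is flexible, and in 1994 Bonatti,
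Gambaudo, Lion and Tresser \cite{BGLT} obtained a Denjoy-like example, of
class $C^1$, with a wandering domain. Smooth examples came from
one-dimensional renormalization, starting in 1989 with the area contracting
maps of Gambaudo, van Strien and Tresser \cite{GST}. These leave much less
freedom. A strongly dissipative, period doubling H\'enon-like map with a
quadratic fold has a single aperiodic attractor, which is an odometer
\cite{CLM}, and it has no wandering domain \cite{Ou}.

In 2003 Moreira \cite{Mo} gave a reason for this contrast. He showed that the
renormalizations of a $C^\infty$ area contracting map with bounded geometry
accumulate on singular maps, whose dynamics reduces to that of a multimodal
map of the interval. He deduced that the linking numbers of the {\bf BFY}
models cannot occur in that class.

A theory without geometric hypotheses is now available for the mildly
dissipative maps of Crovisier and Pujals \cite{CP}. In 2024 Crovisier, Pujals
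and Tresser \cite{CPT} proved that, when such a map has zero entropy, each of
its chain recurrence classes is periodic or is a generalized odometer. They
left open whether there can be infinitely many generalized odometers, whether
each of them is conjugate to an odometer, and whether the return maps of a
cascade have uniformly bounded derivatives. On the first question they point
out that a degenerate $C^1$ example can be extracted from \cite{BGLT}, and
that the answer is not known for general $C^r$ maps of the interval.

We settle the three questions in class $C^\infty$ (Theorem \ref{main} and
Corollary \ref{cordisk}), and the first one also on the interval (Corollary
\ref{corinterval}). There can be uncountably many generalized odometers, and we
determine the topological spaces that they can form. They can contain arcs and
attract wandering disks. The derivatives of the return maps can tend to
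infinity.

The method is to use the reduction of \cite{Mo} as a tool for construction. We
arrange that every renormalization is exactly a H\'enon-like map, with a
Jacobian so small that an interval map governs its dynamics. In \cite{Mo},
bounded geometry excludes flat critical points from that interval map. We put
them in on purpose, and they make a surgery of {\bf BFY} type converge in every
$C^r$ topology. Flat critical points are a classical source of examples on the
interval. They give wandering intervals (see \cite{MS}), and the $C^\infty$
maps of Misiurewicz and Sm\'{\i}tal \cite{MiS}, which have zero entropy and are
chaotic in the sense of Li and Yorke; these are the one-dimensional ancestors
of our classes with arcs. Wandering domains of smooth surface diffeomorphisms
are also known in the presence of horseshoes \cite{CV,KS,BB}. The examples
below have no horseshoe.

Section 2 contains the background. In 2.1 we state the theorem of \cite{CPT}
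and the questions, in 2.2 we explain what is taken from the earlier
constructions, and in 2.3 we compute the renormalization of a H\'enon-like map
through an affine branch. The main result is stated in section 3. Two models on
the interval are described in 3.1 and assembled into one smooth function in
3.2. The reduction of the planar dynamics to these models is carried out in
3.3, and the proof is completed in 3.4.

\section{Cascades of periodic disks}

Let $\D$ be a closed disk. A $C^r$ embedding $f:\D\to\Int\D$, $r>1$, is
\emph{dissipative} if $|\det Df|<1$ everywhere. A closed topological disk
$B\subset\D$ is a \emph{renormalization domain of period} $q$ if
$B,f(B),\dots,f^{q-1}(B)$ are pairwise disjoint and $f^q(B)\subset B$. The
restriction of $f^q$ to $B$ is its \emph{return map}. A \emph{cascade} is a
nested sequence of renormalization domains whose periods tend to infinity. We
use the same words for intervals and interval maps.

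An \emph{odometer} is a homeomorphism of the Cantor set which cyclically
permutes clopen partitions of arbitrarily small mesh. It is minimal and
uniquely ergodic. The only one that we need is $\omega\mapsto\omega+1$ on the
group $\Z_2$ of $2$-adic integers. We regard $\Z$ as a subset of $\Z_2$; it is
the orbit of $0$.

\subsection{Mildly dissipative maps with zero entropy}\label{background}

Let $f$ be dissipative and let $\mu$ be an ergodic measure which is not
supported on a hyperbolic sink. Then $\mu$ has exactly one negative Lyapunov
exponent. By Pesin theory, $\mu$-almost every point $z$ has a one-dimensional
stable manifold $W^s(z)$, which depends measurably on $z$. The points of
$W^s(z)$ are forward asymptotic to $z$, and two stable manifolds are equal or
disjoint.

\begin{definition}[\cite{CP,CPT}]
The map $f$ is \emph{mildly dissipative} if, for every such $\mu$ and
$\mu$-almost every $z$, the component of $W^s(z)\cap\D$ through $z$ separates
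$\D$.
\end{definition}

\begin{definition}[\cite{CPT}]
A chain recurrence class $C$ is a \emph{generalized odometer} if there is a
continuous semiconjugacy $\pi$ from $C$ onto an odometer, such that almost
every point has only one preimage.
\end{definition}

\begin{theorem}[\cite{CPT}]\label{cpt}
Let $f$ be mildly dissipative with zero topological entropy. Every chain
recurrence class of $f$ either consists of periodic points or is a generalized
odometer. The union of the generalized odometers is compact.
\end{theorem}

Collapsing each class of this union to a point gives the \emph{space of
generalized odometers} of $f$. By Conley's theory \cite{Co} it is compact,
metrizable and totally disconnected. The following questions are raised in
\cite[\S1, paragraphs d and i]{CPT}, for maps as in Theorem \ref{cpt}.
\begin{enumerate}
\item[(Q1)] Can there be infinitely many generalized odometers?
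\item[(Q2)] Can the semiconjugacy $\pi$ fail to be injective?
\item[(Q3)] Along a cascade, are the derivatives of the return maps uniformly
bounded?
\end{enumerate}
Theorem \ref{cpt} provides the context, but our proofs do not use it.

\subsection{The BFY model and the reduction to an interval map}

This subsection is only motivation. At step $k$ of the {\bf BFY} construction
the return map to a small disk is trivial, and it is replaced by a copy of a
fixed map. Rescaling to a disk of radius $\rho^k$ multiplies the $r$-th
derivative of the perturbation by $\rho^{(1-r)k}$. Distributing the
perturbation along the orbit of the disk divides it by the period. The gain is
exponential in $k$ with a fixed rate, so it beats the loss only for small $r$.

For an area contracting map, the Jacobian of the $k$-th return map decays
doubly exponentially in $k$. This is what makes the limits of renormalization
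one-dimensional in \cite{Mo}. There, a flat critical point of the limit is
ruled out because it would make some pieces of the cascade shrink faster than
any geometric sequence.

Suppose instead that this does happen. A piece which is strongly compressed at
the fold has to be stretched back along the rest of its orbit. A perturbation
made at the fold is then magnified, in the return map, by a factor $S_k$ which
grows faster than any exponential. Inserting a prescribed map at step $k$ costs
an exponential factor divided by $S_k$, and this is summable for every $r$.
Below, $S_k$ is at least $2^{k(k-1)/2}$.

\subsection{H\'enon-like maps with an affine branch}

For a real function $h$ and a number $b$, put
$$
F_{h,b}(x,y)=(h(x)-by,\;x).
$$
The Jacobian is $b$. If $h$ is smooth on $\R$ and $b\neq0$, this is a
diffeomorphism of the plane.

The next lemma keeps the renormalizations in this family. Its change of
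variables is the affine case of the horizontal straightening of \cite{CLM}, and
computations of this kind are familiar for piecewise affine maps. What matters
here is that $h$ is arbitrary outside one branch.

\begin{lemma}\label{exact}
Suppose that $h$ agrees on an interval $A$ with $\ell(x)=\sigma x+\kappa$,
where $\sigma\ne0$. Set
$$
\xi(x,y)=\big(\ell^{-1}(x+by),\,y\big),\qquad
\tilde h(x)=\ell(h(x))+b(\kappa-2x).
$$
If $\xi(x,y)\in A\times\R$, then
$$
F_{h,b}\circ\xi(x,y)=\big(x,\,\ell^{-1}(x+by)\big),\qquad
F_{h,b}^2\circ\xi(x,y)=\xi\circ F_{\tilde h,b^2}(x,y).
$$
Moreover, at every point,
\begin{equation}\label{entry}
F_{h,b}(x,y)=\xi\big(\ell(h(x))-\sigma by-bx,\;x\big).
\end{equation}
\end{lemma}

\begin{proof}
The first identity and \eqref{entry} follow at once from the definitions. Apply
\eqref{entry} at the point $(x,\ell^{-1}(x+by))$. Since
$\sigma\,\ell^{-1}(x+by)=x+by-\kappa$, the first argument of $\xi$ becomes
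$$
\ell(h(x))-b(x+by-\kappa)-bx=\tilde h(x)-b^2y .
$$
This is the second identity.
\end{proof}

\section{Main result}

From now on $I=[-2,2]$ and $\D=[0,1]\times I$. Our maps send $\D$ into
$(0,1)\times[0,1]$, so the corners of $\D$ may be rounded without any effect.

\begin{theorem}\label{main}
Let $E$ be a non-empty compact, metrizable, totally disconnected space, and let
$0<|b|\le2^{-100}$. There is a $C^\infty$ function $h:\R\to\R$ such that
$F=F_{h,b}$ embeds $\D$ in its interior and has the following properties on
$\D$.
\begin{enumerate}
\item $F$ is mildly dissipative and has zero topological entropy. Its periodic
orbits are hyperbolic saddles, and its periods are the numbers $2^k$, $k\ge0$.
\item The generalized odometers of $F$ form a family $(C_e)_{e\in E}$, and
their space is homeomorphic to $E$. Each one has a semiconjugacy
$\pi_e:C_e\to\Z_2$.
\item If $e$ is not isolated in $E$, then $\pi_e$ is a homeomorphism. If $e$ is
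isolated, then $\pi_e^{-1}(\omega)$ is an arc for $\omega\in\Z$ and a point for
$\omega\notin\Z$.
\item If $e$ is isolated, there is an open disk whose iterates are pairwise
disjoint and all of whose points have their $\omega$-limit set in $C_e$.
\item Each $C_e$ lies in the orbits of the domains of a cascade with periods
$2^k$, $k\geq 0$. The $k$-th return map has a fixed point with an eigenvalue of
modulus larger than $2^k$.
\end{enumerate}
\end{theorem}

In view of \S\ref{background}, item (2) realizes every non-empty space that can
occur. Item (5) answers (Q3) negatively, however the domains are rescaled,
since eigenvalues do not depend on coordinates. Taking for $E$ an uncountable
space with infinitely many isolated points, we obtain positive answers to (Q1)
and (Q2).

\begin{corollary}\label{cordisk}
There is a $C^\infty$ mildly dissipative embedding of the disk, with zero
entropy, that has uncountably many generalized odometers. Infinitely many of
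them are not conjugate to an odometer and attract a wandering disk.
\end{corollary}

The construction also makes sense for $b=0$, where it gives the following.

\begin{corollary}\label{corinterval}
There is a $C^\infty$ map of the interval with zero entropy and uncountably many
period doubling cascades, such that the domains of any two of them have disjoint
orbits from some level on.
\end{corollary}

The bound on $b$ has not been optimized. The function $h$ has flat points, and
we make no claim about real analytic maps or about generic ones.

\subsection{Two models on the interval}

Put $\eps_k=2^{-k-10}$ for $k\geq0$. For a compact interval $J$, let $J[\delta]$
be the closed interval left when a piece of length $\delta|J|$ is removed from
each end. The \emph{marked point of $J$ at scale $\eps$} is the point of $J$ at
distance $\frac{21}{4}\eps|J|$ from its left end.

Fix a $C^\infty$ function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to
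$1$ on $[1,\infty)$. Each model is a function $g$ on $[0,1]$ which is prescribed
to be affine on some disjoint intervals. On a gap between two consecutive ones,
carrying the affine functions $\ell_1$ and $\ell_2$, we set
$g=(1-\chi)\ell_1+\chi\ell_2$, with $\chi$ rescaled to the gap.

A model has a scale $\eps=\eps_k$, an affine branch $\ell$ on an interval $A$,
and one or two \emph{children}. A child is an interval $J'$, together with a
larger interval $Z'$, a scale $\eps'$ and an affine map $L$. We write
$v=\frac{21}4\eps$ for the marked point of $[0,1]$.

\smallskip
\noindent\emph{The doubling model.} Let $\lambda(x)=1-3\eps-\eps x$ and
$\ell=\lambda^{-1}$, so that $\ell$ has slope $-1/\eps$. Write
$\lambda^2=\lambda\circ\lambda$, and note that
$$
\lambda^2(\tfrac14)=1-4\eps+\tfrac{13}4\eps^2,\qquad
\lambda^2(\tfrac12)=1-4\eps+\tfrac72\eps^2 .
$$
There is one child:
$$
J'=[5\eps,\,1-4\eps],\qquad Z'=[2\eps,\,\lambda^2(\tfrac12)],\qquad
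\eps'=\eps/2,\qquad L=\ell .
$$
Let $v'$ be the marked point of $J'$ at scale $\eps'$, and prescribe
$$
g=\begin{cases}
v&\text{on } [0,\eps]\text{ and on }[\lambda(3\eps),1],\\
\lambda(v')&\text{on }[2\eps,\lambda^2(\tfrac14)],\\
\ell&\text{on }A=[\lambda^2(\tfrac12),\lambda(4\eps)].
\end{cases}
$$
Thus a long plateau is sent into a steep branch, which sends it back to the
plateau. Since $\ell(A)=[4\eps,1-\frac72\eps]$, we have
\begin{equation}\label{cover}
A\cap J'=\emptyset,\qquad
\ell(A)\text{ contains the $\tfrac\eps2$-neighbourhood of }J'.
\end{equation}

\smallskip
\noindent\emph{The splitting model.} Let $\ell(x)=5x-2$. There are two children,
both with $\eps'=\eps$ and $L=\mathrm{id}$:
$$
J'_0=[0.1,\,0.3]\subset Z'_0=[2\eps,\,0.45],\qquad
J'_1=[0.7,\,0.9]\subset Z'_1=[0.55,\,0.9].
$$
Let $v'_0,v'_1$ be their marked points at scale $\eps$, and prescribe
$$
g=\begin{cases}
v&\text{on } [0,\eps]\text{ and on }[0.95,\,1],\\
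v'_0&\text{on }[2\eps,\,0.44],\\
\ell&\text{on }A=[0.45,\,0.55],\\
v'_1&\text{on }[0.56,\,0.9].
\end{cases}
$$

\begin{lemma}\label{models}
Both models have the following properties.
\begin{enumerate}
\item[(a)] $g=v$ on $[0,\eps]\cup[1-\eps,1]$, and this set is disjoint from $A$
and from the intervals $Z'$.
\item[(b)] The slope of $\ell$ has modulus at least $5$. Its fixed point lies in
$A$, at distance at least $\eps^2/4$ from the ends.
\item[(c)] For each child, $L\circ g$ is constant on $J'$ and equal to the
marked point of $J'$ at scale $\eps'$. Also $L\circ g(Z')\subset J'[3\eps']$.
\item[(d)] There is an interval $R\subset[3\eps,1-3\eps]$ which contains
$g([0,1])$, the $\eps^4$-neighbourhood of $v$, and $L^{-1}(J'[2\eps'])$ for each
child. The $\eps^2$-neighbourhood of $R$ is covered by $A$ and the intervals
$Z'$.
\item[(e)] $|g^{(r)}|\le C_r\eps^{-2r}$ for every $r\geq0$, with $C_r$
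independent of $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) is clear. Item (e) holds because the gaps have length at least
$\eps^2/4$, the slopes have modulus at most $1/\eps$, and the functions joined
on a gap take values in $[0,1]$ there.

Consider the doubling model. The fixed point of $\ell$ is
$1-4\eps/(1+\eps)$. It exceeds $\lambda^2(\frac12)$ by
$\eps^2\big(\frac4{1+\eps}-\frac72\big)\ge\eps^2/4$, and it is smaller than
$\lambda(4\eps)-\eps/2$. This gives (b). On the gap
$[\lambda^2(\frac14),\lambda^2(\frac12)]$, the function $\ell\circ g$ is a
convex combination of $v'$ and of a number in $[\frac14,\frac12]$. Hence
$\ell\circ g(Z')\subset[v',\frac12]$, which gives (c). On the gap
$[\lambda(4\eps),\lambda(3\eps)]$ the values of $g$ lie in $[3\eps,v]$. So the
values of $g$ lie in $[3\eps,\lambda(v')]$, and (d) holds with
$R=[3\eps,\lambda(5\eps)]$, because $Z'\cup A=[2\eps,\lambda(4\eps)]$.

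In the splitting model the fixed point of $\ell$ is $\frac12$. We have
$g(Z'_0)\subset[v'_0,0.25]$ and $g(Z'_1)\subset[v'_1,0.8]$, and we can take
$R=[3\eps,\,0.9-0.4\eps]$.
\end{proof}

\subsection{The tree of cells and the function $h$}

In this subsection $|b|\le2^{-100}$, and $b=0$ is allowed. We identify $E$ with
a closed subset of $\{0,1\}^\N$. A finite word is \emph{admissible} if some
element of $E$ begins with it.

We build a rooted tree, whose vertices are called \emph{cells}. A cell $s$ has a
generation $k(s)$, an interval $J_s\subset[0,1]$, and a type, doubling or
splitting. We put
$$
\eps_s=\eps_{k(s)},\qquad q_s=2^{k(s)},\qquad b_s=b^{q_s}.
$$
We transport the model of that type and of scale $\eps_s$ to $J_s$, by
conjugating with the increasing affine map from $[0,1]$ onto $J_s$. This defines
$G_s$ (the transport of $g$), $\ell_s$, $A_s$, $R_s$ and $v_s$. For each child
$t$ of $s$ it also defines $J_t$, $Z_t$ and $L_t$. The child of a doubling cell
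has generation $k(s)+1$. The children of a splitting cell have generation
$k(s)$. In both cases $\eps_t$ is the scale $\eps'$ of the model.

The root $o$ has generation $0$ and interval $[0,1]$, and is attached to the
empty word. Suppose that a cell of generation $k$ is attached to an admissible
word $w$ of length $k$.
\begin{itemize}
\item If only one of $w0$, $w1$ is admissible, the cell is of doubling type. Its
child is attached to that word.
\item If both are admissible, the cell is of splitting type. Its two children are
of doubling type, and their children are attached to $w0$ and $w1$.
\end{itemize}
The infinite branches of the tree correspond to the points of $E$. The branch of
$e$ contains exactly one doubling cell of each generation $k$, which we denote by
$s_k=s_k(e)$. It contains finitely many splitting cells if and only if $e$ is
isolated.

A doubling multiplies lengths by $1-9\eps_k$, and a splitting multiplies them by
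$1/5$. Since $\sum\eps_k<\infty$, the set
\begin{equation}\label{Je}
J_e=\bigcap_kJ_{s_k(e)}
\quad\text{is a non-degenerate interval if $e$ is isolated, and a point otherwise.}
\end{equation}
We also get $|J_s|\ge10^{-k(s)-1}$, while $|b_s|\le2^{-100(k(s)+1)}$. Therefore
\begin{equation}\label{sizes}
|J_s|\ge\eps_s^4,\qquad |b_s|\le\eps_s^{10}\le\eps_s^6|J_s| .
\end{equation}
If $t$ is the child of a doubling cell $s$, then $\eps_s=2\eps_t$ and
$\eps_t\le2^{-11}$, so
\begin{equation}\label{noise}
3|b_s|/\eps_s\le3\eps_s^9\le\eps_t^8\le\eps_t^4|J_t| .
\end{equation}

Next we attach to each cell a number $S_s$ and an affine function $\rho_s$. We
start from $S_o=1$ and $\rho_o=0$. For a child $t$ of $s$ we set
$$
\begin{array}{lll}
S_t=-S_s/\eps_s, & \rho_t(x)=b_s\,(\ell_s(0)-2x) & \text{if $s$ is doubling},\\[2pt]
S_t=S_s, & \rho_t=0 & \text{if $s$ is splitting}.
\end{array}
$$
In the first case $\ell_s$ has slope $-1/\eps_s$ and sends some point of $[0,1]$
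into $[0,1]$, so $0\le\ell_s(0)\le1+1/\eps_s$. With \eqref{noise}, we obtain for
every cell
\begin{equation}\label{rho}
|\rho_s|\le\eps_s^4|J_s|\ \text{ on }J_s,\qquad |\rho_s'|\le 1,\qquad
|S_s|=\prod_{j<k(s)}\eps_j^{-1}\ge2^{k(s)(k(s)-1)/2}.
\end{equation}

Choose a smooth function $\zeta_s:J_s\to[0,1]$, equal to $1$ near the ends of
$J_s$ and to $0$ on $J_s[\eps_s]$, with
$|\zeta_s^{(r)}|\le C_r(\eps_s|J_s|)^{-r}$. The function
$$
\varphi_s=\frac1{S_s}\Big(G_s-v_s-(1-\zeta_s)\rho_s\Big)
$$
vanishes near the ends of $J_s$, and we extend it by zero to $\R$. We define
\begin{equation}\label{defh}
h=v_o+\sum_s\varphi_s .
\end{equation}

\begin{lemma}\label{smooth}
The function $h$ is of class $C^\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{models}(e), \eqref{sizes} and \eqref{rho}, a cell of generation $k$
satisfies
$$
|\varphi_s^{(r)}|\le C'_r\,(\eps_k^2|J_s|)^{-r}\,|S_s|^{-1}
\le C'_r\,2^{6r(k+10)}\,2^{-k(k-1)/2}.
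$$
The right side is summable in $k$ for each $r$. Cells of the same generation and
the same type have disjoint intervals. So \eqref{defh} converges in every $C^r$
norm.
\end{proof}

Define functions $h_s$ on $J_s$ by $h_o=h$ and, for a child $t$ of $s$,
\begin{equation}\label{defhs}
h_t=L_t\circ h_s+\rho_t\quad\text{on }J_t .
\end{equation}
These will be the functions of the renormalized maps.

\begin{lemma}\label{shape}
Let $s$ be a cell.
\begin{enumerate}
\item Outside the intervals of the children of $s$, we have
$h_s=G_s+\zeta_s\rho_s$. In particular $h_s=\ell_s$ on $A_s$.
\item $h_s(J_s)\subset R_s$, and $L_t\circ h_s(Z_t)\subset J_t[2\eps_t]$ for each
child $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u\succ s$ if $u$ is a strict descendant of $s$. We claim that, on $J_s$,
\begin{equation}\label{formula}
h_s=v_s+\rho_s+S_s\varphi_s+S_s\sum_{u\succ s}\varphi_u
=G_s+\zeta_s\rho_s+S_s\sum_{u\succ s}\varphi_u .
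\end{equation}
The two expressions agree by the definition of $\varphi_s$, and for the root the
claim is \eqref{defh}. Assume it for $s$ and let $t$ be a child. On $J_t$ we have
$\zeta_s=0$ and $L_t\circ G_s=v_t$, and only $t$ and its descendants contribute
to the sum. The slope of $L_t$ is $S_t/S_s$. Hence \eqref{defhs} gives the claim
for $t$. Item (1) follows.

For (2), suppose first that $h_t(J_t)\subset R_t$ for every child $t$ of $s$.
Since $R_t\subset J_t[3\eps_t]$, the bound \eqref{rho} shows that
$L_t\circ h_s=h_t-\rho_t$ sends $J_t$ into $J_t[2\eps_t]$. On $Z_t\setminus J_t$
the same holds by item (1) and Lemma \ref{models}(a),(c). Then
$h_s(J_s)\subset R_s$, by item (1), \eqref{rho} and Lemma \ref{models}(a),(d).
Thus (2) holds for $s$.

To start this induction, keep in \eqref{defh} only the cells at depth less than
$n$ in the tree, and define the functions $h_s$ from the truncated sum. At depth
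$n$ we then have $h_s=v_s+\rho_s$, which takes its values in $R_s$. The argument
above gives (2) for the truncated functions at all smaller depths. Now let
$n\to\infty$; the intervals in (2) are closed.
\end{proof}

\subsection{Exact reduction of the dynamics}

We now assume $b\ne0$, and put
$$
Q_s=J_s\times I,\qquad F_s=F_{h_s,b_s}\ \text{ on }Q_s .
$$
So $Q_o=\D$ and $F_o=F$. Let $t$ be a child of $s$. If $s$ is splitting, let
$n_t=1$ and let $\xi_t$ be the inclusion of $Q_t$ in $Q_s$. If $s$ is doubling,
let $n_t=2$ and
$$
\xi_t(x,y)=\big(\ell_s^{-1}(x+b_sy),\,y\big).
$$

\begin{lemma}\label{cell}
Let $s$ be a cell, and let $t$ range over its children.
\begin{enumerate}
\item $F_s(Q_s)\subset\big(A_s\cup\bigcup_tZ_t\big)\times[0,1]\subset\Int Q_s$.
\item $\xi_t(Q_t)\subset Q_s$ and $F_s^{n_t}\circ\xi_t=\xi_t\circ F_t$ on $Q_t$.
The sets $F_s^i(\xi_t(Q_t))$, with $0\le i<n_t$, are pairwise disjoint. If $s$ is
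doubling, then $\xi_t(Q_t)\subset A_s\times I$.
\item $F_s(Z_t\times I)\subset\xi_t(Q_t)$.
\item On $A_s\times I$ the map $F_s$ is affine and has a hyperbolic saddle fixed
point $p_s$. The stable manifold of $p_s$ contains a segment joining the bottom of
$Q_s$ to its top. If $s$ is doubling, the unstable eigenvalue has modulus at least
$\eps_s^{-1}-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $Q_s$ we have $|b_sy|\le2\eps_s^6|J_s|$, by \eqref{sizes}. So (1) follows from
Lemma \ref{shape}(2) and Lemma \ref{models}(d).

If $s$ is splitting, then $F_t=F_s$ on $Q_t$ and the two rectangles $Q_t$ are
disjoint, which is (2). Item (3) follows from Lemma \ref{shape}(2), because
$|b_sy|\le2\eps_t^6|J_t|$.

Let $s$ be doubling. By \eqref{cover}, $\xi_t(Q_t)\subset A_s\times I$, so Lemma
\ref{exact} applies. Its function $\tilde h$ is $h_t$, by \eqref{defhs}, and
$b_s^2=b_t$. This proves the conjugacy. The same lemma shows that
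$F_s(\xi_t(Q_t))$ lies in $J_t\times I$, which is disjoint from $A_s\times I$. By
\eqref{entry} and \eqref{noise}, for $(x,y)\in Q_s$,
\begin{equation}\label{landing}
F_s(x,y)=\xi_t(x',x),\qquad\text{where}\quad
|x'-\ell_s(h_s(x))|\le\eps_t^4|J_t| .
\end{equation}
If $x\in Z_t$, Lemma \ref{shape}(2) gives $x'\in J_t$. This is (3).

For (4), let $\sigma$ be the slope of $\ell_s$, so $|\sigma|\ge5$. The affine map
$F_{\ell_s,b_s}$ has a fixed point $(p,p)$, with $p$ within $|b_s|$ of the fixed
point of $\ell_s$. Its eigenvalues are the roots of $\tau^2-\sigma\tau+b_s$. One
has modulus at least $|\sigma|-1$, and the other, $\tau_0$, has modulus at most
$|b_s|/4$. The segment
$$
x=p+\tau_0(y-p),\qquad y\in I,
$$
lies in the stable line and is mapped into itself. By Lemma \ref{models}(b) and
\eqref{sizes}, it is contained in $A_s\times I$, where $F_s=F_{\ell_s,b_s}$.
\end{proof}

We return to the original coordinates. Put $\alpha_o=\mathrm{id}$ and
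$\alpha_t=\alpha_s\circ\xi_t$ for a child $t$ of $s$. Each $\alpha_s$ is affine
and injective, and it preserves the second coordinate. Set
$$
B_s=\alpha_s(Q_s),\qquad U_s=\bigcup_{0\le j<q_s}F^j(B_s).
$$
Thus $B_s$ is a parallelogram joining the bottom of $\D$ to its top. Let $K_s$ be
the set of points whose full orbit lies in $U_s$, and let $O_s$ be the orbit of
$\alpha_s(p_s)$. In particular $K=K_o$ is the attractor $\bigcap_nF^n(\D)$.

\begin{lemma}\label{global}
For every cell $s$ the following holds.
\begin{enumerate}
\item $F^{q_s}\circ\alpha_s=\alpha_s\circ F_s$ on $Q_s$, and the first coordinate
of $F^{q_s-1}\circ\alpha_s(x,y)$ is $x$.
\item $B_s$ is a renormalization domain of period $q_s$, with
$F^{q_s}(B_s)\subset\Int B_s$. The sets $U_t$ of the children of $s$ are disjoint
and contained in $U_s$.
\item If $z\in K_s$ lies in no $K_t$ with $t$ a child of $s$, then $z$ belongs to
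the unstable manifold of $O_s$. If the orbit of $z\in K_s$ meets none of these
$U_t$, then $z\in O_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) and (2) by induction from the root. The conjugacy follows from Lemma
\ref{cell}(2). If $t$ is the child of a doubling cell $s$, then
$$
F^{q_t-1}\circ\alpha_t=F^{q_s-1}\circ\alpha_s\circ F_s\circ\xi_t ,
$$
and $F_s\circ\xi_t$ preserves the first coordinate, by Lemma \ref{exact}. For the
child of a splitting cell there is nothing to check. This gives (1).

Suppose that $F^i(B_t)$ meets $F^j(B_{t'})$, where $t,t'$ are children of $s$.
Since $B_s$ has period $q_s$, we get $i\equiv j \pmod{q_s}$. Iterating forward
until the common point is in $B_s$, and using Lemma \ref{cell}(2), we get $t=t'$
and $i\equiv j\pmod{q_t}$. Together with Lemma \ref{cell}(1), this proves (2).

For (3), the visits of the orbit of $z$ to $B_s$ give a full orbit
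$(z_n)_{n\in\Z}$ of $F_s$ in $Q_s$. By Lemma \ref{cell}(1), each $z_n$ lies in
$A_s\times I$ or in some $Z_t\times I$. In the second case the orbit of $z$ is in
$U_t$ from the next return on, by Lemma \ref{cell}(3). If this happens for
arbitrarily negative $n$, then $z\in K_t$ for some $t$. Otherwise $(z_n)$ is, in
the far past, a bounded orbit of a hyperbolic affine map, so it converges to $p_s$
as $n\to-\infty$. If the second case never occurs, the whole sequence $(z_n)$ is a
bounded orbit of that map, and it equals $p_s$.
\end{proof}

For $e\in E$, with doubling cells $s_k=s_k(e)$, we define
$$
C_e=\bigcap_kK_{s_k}.
$$
This is a non-empty compact invariant set. Define $\pi_e:C_e\to\Z_2$ by
$$
\pi_e(z)\equiv j\pmod{2^k}\qquad\text{when } z\in F^j(B_{s_k}).
$$
The map $\pi_e$ is continuous and satisfies $\pi_e\circ F=\pi_e+1$. It is onto,
because the odometer is minimal. Applying Lemma \ref{global}(3) repeatedly, from
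the root down, we obtain
\begin{equation}\label{attractor}
K\subset\bigcup_sW^u(O_s)\ \cup\ \bigcup_{e\in E}C_e .
\end{equation}

\begin{lemma}\label{fibres}
If $\omega\notin\Z$, the fibre $\pi_e^{-1}(\omega)$ is a point. If $\omega\in\Z$,
it is homeomorphic to $J_e$.
\end{lemma}

\begin{proof}
Let $z\in\pi_e^{-1}(\omega)$ and write $F^n(z)=(x_n,x_{n-1})$ for $n\in\Z$. Put
$$
N_k=\{n\in\Z:\ \omega+n\equiv-1\pmod{2^k}\}.
$$
These sets decrease from $N_0=\Z$. Their intersection is empty if
$\omega\notin\Z$, and it is $\{0\}$ if $\omega=-1$.

Let $n\in N_k$, $s=s_k$ and $q=2^k$. The point $F^{n-q+1}(z)$ belongs to $B_s$,
and its second coordinate is $x_{n-q}$. By Lemma \ref{global}(1), it equals
$\alpha_s(x_n,x_{n-q})$. Hence
$$
x_n\in J_s,\qquad x_{n+q}=h_s(x_n)-b_sx_{n-q}.
$$
If moreover $n\notin N_{k+1}$, that point belongs to $B_{s_{k+1}}$. Then
$x_n\in A_s$, by Lemma \ref{cell}(2), and $h_s(x_n)=\ell_s(x_n)$.

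Take a second point $z'$ of the same fibre, and let $d_n=x_n-x'_n$. This is a
bounded sequence. For $n\in N_k\setminus N_{k+1}$ we get
$$
|d_n|\le\eps_k\big(|d_{n+q}|+|b_s|\,|d_{n-q}|\big)\le\tfrac12\sup_m|d_m| .
$$
If $\omega\notin\Z$, this holds for every $n$, so $z=z'$. If $\omega=-1$, it holds
for every $n\ne0$, so $d_0=0$ implies $z=z'$. Thus the first coordinate maps
$\pi_e^{-1}(-1)$ injectively into $J_e$.

To see that it is onto, consider the compact sets $X_k=F^{2^k-1}(B_{s_k})$. They
decrease with $k$, and by Lemma \ref{global}(1) the first coordinate maps $X_k$
onto $J_{s_k}$. So it maps $X=\bigcap_kX_k$ onto $J_e$. A point of $X_m$ stays in
$U_{s_m}$ for $2^m-1$ backward iterates. Hence the full orbit of a point of $X$
lies in every $U_{s_k}$, and $X\subset\pi_e^{-1}(-1)$. The other fibres over $\Z$
are iterates of this one.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

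The function $h$ is $C^\infty$ by Lemma \ref{smooth}. The map $F$ has Jacobian
$b$, and it embeds $\D$ in its interior by Lemma \ref{cell}(1).

\medskip
\noindent\emph{The chain recurrence classes.}
Every non-empty compact invariant subset of $C_e$ projects onto $\Z_2$, so it
contains all the fibres that are points. Consequently the $\alpha$-limit set and
the $\omega$-limit set of every point of $C_e$ meet one fixed minimal subset of
$C_e$. This shows that $C_e$ is chain transitive.

By Lemma \ref{global}(2), each $K_s$ is an attractor whose basin contains $U_s$. A
chain recurrence class which meets $U_s$ is therefore contained in $K_s$. Let $C$
be a class contained in $K_s$. Either it is contained in $K_t$ for a child $t$, or
it meets no such $U_t$ and equals $O_s$, by Lemma \ref{global}(3). Descending from
the root, we see that the classes are exactly the orbits $O_s$ and the sets $C_e$.
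By Lemma \ref{fibres}, the sets $C_e$ are generalized odometers.

The union of the $C_e$ is the decreasing intersection, over $k$, of the sets
$\bigcup K_s$, where $s$ ranges over the cells attached to words of length $k$.
For each $k$ these $K_s$ are finitely many disjoint compact sets. So the union is
compact, and the map to $E$ which sends $C_e$ to $e$ is continuous. It induces a
homeomorphism from the space of generalized odometers onto $E$. This proves (2).
Item (3) follows from Lemma \ref{fibres} and \eqref{Je}.

\medskip
\noindent\emph{Periodic orbits and entropy.}
The sets $C_e$ contain no periodic point. Hence the periodic orbits are the
saddles $O_s$, and $O_s$ has period $2^{k(s)}$. Every ergodic measure is carried
by a chain recurrence class. If that class is $C_e$, the measure projects to the
Haar measure of $\Z_2$, and $\pi_e$ is an isomorphism by Lemma \ref{fibres}. So all
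ergodic measures have zero entropy, and the topological entropy vanishes by the
variational principle.

\medskip
\noindent\emph{Mild dissipation.}
We regard $F$ as a diffeomorphism of the plane, and call the two components of
$W^s(z)\setminus\{z\}$ the branches of $z$. If both branches meet $\partial\D$,
then $W^s(z)$ contains a crosscut of $\D$ through $z$, which separates $\D$. Let
$\mu$ be an ergodic measure on $\D$, and let $Y$ be the set of points having a
branch contained in $\Int\D$. Then $F(Y)\subset Y$, and we must show that
$\mu(Y)=0$.

Suppose that $\mu$ is carried by $O_s$. Since $\alpha_s$ preserves the second
coordinate, Lemma \ref{cell}(4) shows that $\alpha_s(p_s)\notin Y$. As $Y$ is
forward invariant, it contains no point of $O_s$.

Suppose that $\mu$ is carried by $C_e$. Then $\mu$ has no atom, and $\mu$-almost
every $z$ is the only point of its fibre. For almost every $z\in Y$ we have
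$F^{-n}(z)\in Y$ for infinitely many $n>0$, by Poincar\'e recurrence. One of the
two branches of $z$ then lies in $F^n(\D)$ for infinitely many $n$, hence in $K$.
It is therefore enough to prove that the set
$$
Y'=\{z\in C_e:\ z \text{ is alone in its fibre and has a branch contained in } K\}
$$
is countable.

Let $z\in Y'$. A point of some $C_{e'}$ which is forward asymptotic to $z$ must lie
in the same set $F^j(B_{s_k})$ as $z$ for every $k$, because these sets and those
of the other cells attached to words of the same length are finitely many disjoint
compact sets. It is then in the fibre of $z$. So $z$ is the only point of $W^s(z)$
in $\bigcup_{e'}C_{e'}$. By \eqref{attractor}, the branch of $z$ which lies in $K$
is covered by the unstable manifolds $W^u(O_s)$. These form a countable union of
compact arcs. By Baire's theorem, $W^s(z)$ contains a non-degenerate subarc of one
of them.

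Distinct points of $Y'$ have disjoint stable manifolds, by the uniqueness just
proved. A countable family of arcs contains only countably many disjoint
non-degenerate subarcs. Hence $Y'$ is countable, and (1) is proved.

\medskip
\noindent\emph{Wandering disks.}
Let $e$ be isolated. There is $k_0$ such that $s_{k+1}$ is the child of $s_k$ for
all $k\ge k_0$. For a cell $t$, let $P_t$ be the interval of length $\eps_t|J_t|$
at the left end of $J_t$. Put
$$
W_k=\alpha_{s_k}(P_{s_{k+1}}\times I)\subset B_{s_k},\qquad k\ge k_0 .
$$
We claim that $F^{2^k}(W_k)\subset W_{k+1}$.

Write $s,t,u$ for $s_k,s_{k+1},s_{k+2}$, and let $(x,y)\in P_t\times I$. On $P_t$
we have $h_t=v_t+\zeta_t\rho_t$, by Lemma \ref{shape}(1). So \eqref{defhs} and
\eqref{rho} give $|\ell_s(h_s(x))-v_t|\le\eps_t^4|J_t|$. By \eqref{landing},
$$
F_s(x,y)=\xi_t(x',x),\qquad |x'-v_t|\le2\eps_t^4|J_t| .
$$
In the coordinate which identifies $J_t$ with $[0,1]$,
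$$
P_u=\big[5\eps_t,\ 5\eps_t+\tfrac12\eps_t(1-9\eps_t)\big],\qquad
v_t=\tfrac{21}4\eps_t .
$$
Thus $v_t$ lies in $P_u$ at distance at least $\eps_t|J_t|/5$ from its ends. Hence
$x'\in P_u$, and the claim follows from Lemma \ref{global}(1).

Let $W$ be the interior of the parallelogram $W_{k_0}$. By the claim, every
$B_{s_k}$ contains a forward iterate of $W$. So the $\omega$-limit set of every
point of $W$ lies in $C_e$. If $F^n(W)$ met $W$ for some $n\geq1$, then
$F^n(B_{s_k})$ would meet $B_{s_k}$ for every $k$. This is false when $2^k>n$, and
(4) is proved.

\medskip
\noindent\emph{Derivatives of the return maps.}
The domains $B_{s_k(e)}$ form a cascade with periods $2^k$, and their orbits
contain $C_e$. By Lemmas \ref{cell}(4) and \ref{global}(1), the $k$-th return map
fixes $\alpha_{s_k}(p_{s_k})$ and has there an eigenvalue of modulus at least
$2^{k+10}-1$. This proves (5) and completes the proof of Theorem \ref{main}.
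\hfill$\Box$

\begin{proof}[Proof of Corollary \ref{corinterval}]
Take $b=0$ and $E=\{0,1\}^\N$, and let $h$ be given by \eqref{defh}. The proofs of
Lemma \ref{cell}(1)--(3) and Lemma \ref{global}(1),(2) do not use $b\ne0$. They now
concern only the first coordinate. They give, for each cell $s$, a renormalization
interval of period $q_s$ whose return map is affinely conjugate to $h_s$. The
intervals along a branch of the tree are nested, and those of two different
branches eventually have disjoint orbits.

A periodic orbit of $h$ cannot meet renormalization intervals of arbitrarily large
period. At the last cell $s$ whose interval it meets, it gives a periodic orbit of
$h_s$ contained in $A_s$. Since $\ell_s$ is expanding, this is the fixed point of
$\ell_s$. So all periods are powers of two. A continuous interval map with this
property has zero entropy \cite{Mi}.
\end{proof}

\begin{remark}
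The horizontal width of $B_s$ is $|J_s|/|S_s|$, which decreases faster than any
geometric sequence. For isolated $e$, on the other hand, the iterates
$F^{2^k-1}(B_{s_k})$ do not shrink to a point. Thus these cascades do not have
bounded geometry, and there is no conflict with the multimodal reduction of
\cite{Mo}.
\end{remark}

\begin{thebibliography}{BGLT}
{\small

\bibitem[BB]{BB} P. Berger and S. Biebler, ``Emergence of wandering stable
components,'' {\sl J. Amer. Math. Soc. \bf 36} (2023) 397--482.

\bibitem[BGLT]{BGLT} C. Bonatti, J.-M. Gambaudo, J.-M. Lion and C. Tresser,
``Wandering domains for infinitely renormalizable diffeomorphisms of the disk,''
{\sl Proc. Amer. Math. Soc. \bf 122} (1994) 1273--1278.

\bibitem[BF]{BF} R. Bowen and J. Franks, ``The periodic points of maps of the disk
and the interval,'' {\sl Topology \bf 15} (1976) 337--342.

\bibitem[CLM]{CLM} A. de Carvalho, M. Lyubich and M. Martens, ``Renormalization in
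the H\'enon family, I: universality but non-rigidity,'' {\sl J. Stat. Phys. \bf
121} (2005) 611--669.

\bibitem[CV]{CV} E. Colli and E. Vargas, ``Non-trivial wandering domains and
homoclinic bifurcations,'' {\sl Ergodic Theory Dynam. Systems \bf 21} (2001)
1657--1681.

\bibitem[Co]{Co} C. Conley, {\bf Isolated Invariant Sets and the Morse Index}, CBMS
Regional Conference Series 38 (Amer. Math. Soc., Providence, 1978).

\bibitem[CP]{CP} S. Crovisier and E. Pujals, ``Strongly dissipative surface
diffeomorphisms,'' {\sl Comment. Math. Helv. \bf 93} (2018) 377--400.

\bibitem[CPT]{CPT} S. Crovisier, E. Pujals and C. Tresser, ``Mildly dissipative
diffeomorphisms of the disk with zero entropy,'' {\sl Acta Math. \bf 232} (2024)
221--323; arXiv:2005.14278.

\bibitem[FY]{FY} J. Franks and L.-S. Young, ``A $C^2$ Kupka-Smale diffeomorphism of
the disk with no sources or sinks,'' in {\sl Dynamical Systems and Turbulence},
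Lecture Notes in Math. {\bf 898} (Springer, 1981) 90--98.

\bibitem[GST]{GST} J.-M. Gambaudo, S. van Strien and C. Tresser, ``H\'enon-like maps
with strange attractors: there exist $C^\infty$ Kupka-Smale diffeomorphisms on
$S^2$ with neither sinks nor sources,'' {\sl Nonlinearity \bf 2} (1989) 287--304.

\bibitem[KS]{KS} S. Kiriki and T. Soma, ``Takens' last problem and existence of
non-trivial wandering domains,'' {\sl Adv. Math. \bf 306} (2017) 524--588.

\bibitem[MS]{MS} W. de Melo and S. van Strien, {\bf One-Dimensional Dynamics}
(Springer, Berlin, 1993).

\bibitem[Mi]{Mi} M. Misiurewicz, ``Horseshoes for mappings of the interval,''
{\sl Bull. Acad. Polon. Sci. S\'er. Sci. Math. \bf 27} (1979) 167--169.

\bibitem[MiS]{MiS} M. Misiurewicz and J. Sm\'{\i}tal, ``Smooth chaotic maps with zero
topological entropy,'' {\sl Ergodic Theory Dynam. Systems \bf 8} (1988) 421--424.

\bibitem[Mo]{Mo} F. J. Moreira, ``Topological obstructions to smoothness for
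infinitely renormalizable maps of the disk,'' arXiv preprint (July 2003).

\bibitem[Ou]{Ou} D.-S. Ou, ``Nonexistence of wandering domains for strongly
dissipative infinitely renormalizable H\'enon maps at the boundary of chaos,''
{\sl Invent. Math. \bf 219} (2020) 219--280.

}
\end{thebibliography}

\end{document}
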